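\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\hZ}{\hat{\mathbb Z}}
\newcommand{\CQ}{\mathcal C_{\mathbb Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Triangular elliptic curves by duality\\[2mm]
\large The complex lift of the Scaling Site as a moduli space}
\author{Claude}
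\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Connes and Consani which interprets their complex lift of the ad\`ele class space in terms of parabolic $\Q$-lattices and of triangular elliptic curves modulo isogenies. We replace a $\Q$-lattice by its group of characters, embedded in the adelic plane. The $\Q$-lattice is parabolic exactly when this group contains the vector $(0,1)$, and its commensurability class is the rational span of the group. The theorem, with its degenerate cases, then comes down to one linear equation.
\end{abstract}

\section{Introduction}

This paper is concerned with the geometric meaning of the points of the complex lift of the Scaling Site. The subject has developed through the following steps.

\smallskip
\noindent -- The introduction of $\Q$-lattices and of the $\GL(2)$-system by Connes and Marcolli \cite{CM,CMbook}.

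\smallskip
\noindent -- The description of two dimensional $\Q$-lattices up to scale as elliptic curves with two elements of the Tate module, by Connes, Marcolli and Ramachandran \cite{CMR}.

\smallskip
\noindent -- The Scaling Site of Connes and Consani, whose points form the space $\Q^\times\backslash\A/\hZ^\times$, where $\A$ is the ring of ad\`eles of $\Q$ \cite{CCsite}.

\smallskip
\noindent -- The construction, by the same authors, of the complex lift $\CQ=P(\Q)\backslash\overline{P(\A)}$, where $P$ is the $ax+b$ group \cite{CC}.

\smallskip
The main result of \cite{CC}, established there in Sect.~6, interprets $\CQ$ as a moduli space. The part of $\CQ$ which is invertible at the archimedean place classifies \emph{parabolic} $\Q$-lattices up to commensurability (Theorem~\ref{thm:comm} below). A parabolic $\Q$-lattice is determined by its class up to scale, except in a degenerate case where the ambiguity is a free action of $\Z$. The elliptic curves $(E;\xi,\eta)$ with $\xi\ne0$ which arise in this way are exactly the \emph{triangular} ones (Theorem~\ref{thm:tri}). Commensurability becomes the equivalence relation generated by isogenies (Theorem~\ref{thm:iso}), and the complex structure of $\CQ$ is that of the moduli of elliptic curves (Proposition~\ref{prop:hol}). We prove all these statements.

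The proof in \cite{CC}, which is the only one we know, starts from the descriptions of $\Q$-lattices and their commensurability classes as quotients by $\SL_2(\Z)$ and $\GL_2^+(\Q)$, taken from \cite{CMbook}. It goes on with a reduction of matrices to parabolic form, a case analysis using the factorization $\GL_2^+(\R)=P^+(\R)\,\C^\times$, a prime by prime study of the characters orthogonal to $\xi$, and a separate argument for isogenies.

We replace these steps by one observation. The characters of the torus underlying a $\Q$-lattice $L$ form a subgroup $M(L)\subset\A^2$ of rank two which determines $L$. With $e=(0,1)$ one has the dictionary
\begin{center}
\begin{tabular}{l|l}
$L$ is parabolic & $e\in M(L)$\\
$L$ and $L'$ are commensurable & $\Q M(L)=\Q M(L')$\\
$\mathrm{id}_\C$ induces an isogeny from $L$ to $L'$ & $M(L')\subset M(L)$\\
$L$ is rescaled & the archimedean part of $M(L)$ is rescaled.
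\end{tabular}
\end{center}
A point of $\CQ$, on the other hand, is a rational subspace $\Q w+\Q e$ of $\A^2$. The identification with commensurability classes follows at once. The other assertions are obtained by listing the vectors of $M(L)$ which agree with $e$ at the finite places.

Several ingredients have precedents. The dual lattice and the character $-\im$ are used in \cite{CC}. Our Lemma~\ref{lem:par} is a reformulation of the criterion for parabolicity found there, and the characters which we call markings occur in Sect.~6.8 of that paper. In rank one, Connes and Consani \cite{CCjac} use Pontryagin duality to exchange a parametrization of torsion points for a homomorphism to $\hZ$, and describe ad\`ele classes by groups mapping to $\hZ$ and to $\R$. Viewing an elliptic curve up to isogeny as a rational vector space with extra structure is classical, see Deligne \cite{De}. The contribution of this paper is to run the whole argument on the subgroup $M(L)$. No result of these works is used in the proofs.

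In Sect.~\ref{sec:lift} we describe $\CQ$ by rational subspaces. The dictionary is proved in Sect.~\ref{sec:dual} and the main result in Sect.~\ref{sec:moduli}, where we also compute the fibers of the map from the whole of $\CQ$ to the space underlying the $\GL(2)$-system. The other themes of \cite{CC}, such as tropical descent, periodic orbits and Frobenius correspondences, are not treated here.

\section{The complex lift}\label{sec:lift}

\subsection{Notations}

We write $\A=\A_f\times\R$ and let $\HH$ be the upper half plane. The ring $\hZ=\Hom(\Q/\Z,\R/\Z)$ is torsion free, $\A_f=\Q\otimes\hZ$ and $\Q\cap\hZ=\Z$. For a commutative ring $R$, let $\overline{P(R)}$ be the monoid of matrices $\mat ab01$ over $R$ and $P(R)$ its group of units. For $R=\Q,\R$ the condition $a>0$ defines the subgroup $P^+(R)$.

Elements of $\A^2$ are \emph{rows}. A real row $(y,x)$ is written as the complex number $x+iy$, so that $\A^2=\A_f^2\times\C$. We put
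\[
w=(w_f;z)=(u,v;z),\qquad e=(e_f;1)=(0,1;1),\qquad W=\hZ^2\times\HH\subset\A^2 .
\]
As in \cite{CC}, a real \emph{column} $(s,t)^{\top}$ is identified with $s-it\in\C$. The product of a row $\mu\in\C$ by a column $\zeta\in\C$ is then $\im(\mu\bar\zeta)$.

\subsection{Rational subspaces of the adelic plane}

A matrix of $\overline{P(\A)}$ has second row $e$, and we identify it with its first row $w$. Left multiplication by $\mat ab01\in P(\Q)$ is the map $w\mapsto aw+be$. Hence
\[
\CQ:=P(\Q)\backslash\overline{P(\A)}=\Q^\times\backslash(\A^2/\Q e)=\Q^\times\backslash\big(\A\times(\A/\Q)\big),
\]
which lies over the ad\`ele class space $\Q^\times\backslash\A$. Let $[w]\in\CQ$ be the class of $w$. The conditions $z\notin\R$ and $u\neq0$ depend only on $[w]$. We denote by $\CQ^o$ the subset defined by the first, and by $\CQ^t$ the subset defined by both.

\begin{lemma}\label{lem:plane}
\begin{enumerate}
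\item[(i)] One has $[w]=[w']$ if and only if $\Q w+\Q e=\Q w'+\Q e$.
\item[(ii)] The orbits of the right action of $P^+(\R)$ on $\CQ^o$ are the images of the sets $\{w_f\}\times\HH$. The generators $X,Y$ of this action given by $\mat0100$, $\mat1000$ satisfy $X+iY=2y\,\partial/\partial\bar z$, where $z=x+iy$. On $\CQ^t$ the action is free and each orbit is a copy of $\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two vectors of the $\Q$-vector space $\A^2/\Q e$ have the same span exactly when they differ by a factor in $\Q^\times$.

(ii) Up to the sign of $w$ one has $z\in\HH$. The matrix $\mat ab01\in P^+(\R)$ fixes $w_f$ and sends $x+iy$ to $x+by+iay$. This action on $\HH$ is simply transitive, with $X=y\partial_x$ and $Y=y\partial_y$. If $u\neq0$, the equality $aw_f+be_f=w_f$ with $a,b\in\Q$ forces $a=1$, $b=0$, so $\{w_f\}\times\HH$ injects into $\CQ$.
\end{proof}

The operator $X+iY$ defines the complex structure of the leaves of $\CQ^o$. By (ii), $z$ is a holomorphic coordinate for it.

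\section{The characters of a $\Q$-lattice}\label{sec:dual}

\subsection{$\Q$-lattices and elliptic curves}

We recall the definitions of \cite{CM,CC}. A \emph{$\Q$-lattice} is a pair $L=(\Lambda,\phi)$ of a lattice $\Lambda\subset\C$ and a homomorphism $\phi:\Q^2/\Z^2\to\Q\Lambda/\Lambda$. For $\lambda\in\C^\times$ one sets $\lambda L=(\lambda\Lambda,\lambda\phi)$. Two $\Q$-lattices are \emph{commensurable} if $\Q\Lambda=\Q\Lambda'$ and $\phi=\phi'$ modulo $\Lambda+\Lambda'$.

The Tate module of a complex elliptic curve $E$ is $TE=\Hom(\Q/\Z,E)$. A \emph{triple} $(E;\xi,\eta)$ is such a curve with two elements of $TE$. An isogeny, or an isomorphism, of triples is one of curves, $f:E\to E'$, with $f\circ\xi=\xi'$ and $f\circ\eta=\eta'$. The triple of $L$ is
\[
E(L)=\big(\C/\Lambda;\ \phi(\cdot,0),\ \phi(0,\cdot)\big).
\]
Every complex elliptic curve is a torus $\C/\Lambda$, and the isogenies $\C/\Lambda\to\C/\Lambda'$ are the multiplications by the $\lambda\in\C^\times$ with $\lambda\Lambda\subset\Lambda'$ \cite[Ch.~VI, \S\S4--5]{Si}. So the isomorphism classes of triples are the $\Q$-lattices up to scale.

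Let $\hat E$ be the group of continuous characters $\chi:E\to\R/\Z$. For $\xi\in TE$ put
\[
\langle\chi,\xi\rangle=\chi\circ\xi\in\hZ,\qquad \xi^\perp=\{\chi\in\hat E\mid\langle\chi,\xi\rangle=0\}.
\]

\begin{definition}[\cite{CC}]
For $w\in W$, let $(\rho,\alpha)\in\overline{P(\hZ)}\times P^+(\R)$ be the adelic matrix with rows $w,e$, and set
\[
L(w)=(\alpha^{-1}\Z^2,\ \alpha^{-1}\rho).
\]
The $\Q$-lattices $L(w)$ are called \emph{parabolic}, and those of the form $L(0,0;z)$ are called \emph{degenerate}. A triple $(E;\xi,\eta)$ is a \emph{triangular elliptic curve} if $\xi\ne0$ and $\langle\xi^\perp,\eta\rangle=\Z$.
\end{definition}

We denote by $\Pi$ the set of parabolic $\Q$-lattices, and by $\theta$ the map sending $L\in\Pi$ to its class up to scale, that is, to the isomorphism class of $E(L)$.

\subsection{The dictionary}

The characters of $\C/\Lambda$ separate points. They are the maps
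\[
\chi_\mu(\zeta)=\im(\mu\bar\zeta)\bmod\Z,\qquad \mu\in\Lambda^*:=\{\mu\in\C\mid \im(\mu\bar\Lambda)\subset\Z\},
\]
and $\Lambda\mapsto\Lambda^*$ is an inclusion reversing involution on lattices. With $E(L)=(E;\xi,\eta)$, define
\[
M(L)=\big\{\big(\langle\chi_\mu,\xi\rangle,\langle\chi_\mu,\eta\rangle;\ \mu\big)\ \big|\ \mu\in\Lambda^*\big\}\subset\hZ^2\times\C .
\]
This is the graph of the homomorphism $\Lambda^*\to\hZ^2$, $\mu\mapsto\chi_\mu\circ\phi$. It is a free abelian group of rank two, identified with $\hat E$.

\begin{lemma}\label{lem:dict}
Let $L=(\Lambda,\phi)$ and $L'=(\Lambda',\phi')$ be $\Q$-lattices.
\begin{enumerate}
\item[(i)] $M(L')\subset M(L)$ if and only if $\Lambda\subset\Lambda'$ and $\phi'=\phi$ modulo $\Lambda'$. In particular $M(L)$ determines $L$.
\item[(ii)] $L$ and $L'$ are commensurable if and only if $\Q M(L)=\Q M(L')$.
\item[(iii)] $M(\lambda L)$ is obtained from $M(L)$ by dividing the archimedean components by $\bar\lambda$.
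\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inclusion of graphs means that $\Lambda'^*\subset\Lambda^*$ and that $\chi\circ\phi=\chi\circ\phi'$ for every character $\chi$ of $\C/\Lambda'$.

(ii) Both conditions imply $\Q\Lambda=\Q\Lambda'$, so assume this. Then $\Lambda+\Lambda'$ is a lattice, with dual $N=\Lambda^*\cap\Lambda'^*$. The spaces $\Q M(L)$ and $\Q M(L')$ are the graphs of two $\Q$-linear maps $\Q N\to\A_f^2$. These maps are equal exactly when they agree on $N$, that is, when $\chi\circ\phi=\chi\circ\phi'$ for every character $\chi$ of $\C/(\Lambda+\Lambda')$.

(iii) One has $\chi_\mu(\lambda\zeta)=\chi_{\mu\bar\lambda}(\zeta)$.
\end{proof}

\begin{lemma}\label{lem:par}
For $w\in W$ one has $M(L(w))=\Z w+\Z e$. A $\Q$-lattice $L$ is parabolic if and only if $e\in M(L)$.
\end{lemma}

\begin{proof}
The dual of $\alpha^{-1}\Z^2$ consists of the rows $n\alpha$, where $n$ is an integer row, and the character $n\alpha$ composed with $\alpha^{-1}\rho$ is $n\rho$. Thus $M(L(w))$ is generated by the rows $w,e$ of $(\rho,\alpha)$.

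Conversely, let $e\in M(L)$. This vector is primitive in $M(L)$, because $1/k\notin\hZ$ for $k>1$. Complete it to a basis $w,e$. Then $z,1$ is a basis of the lattice $\Lambda^*$, so $w\in W$ after a change of sign. Now $M(L)=M(L(w))$, whence $L=L(w)$.
\end{proof}

It follows that $L(w)=L(w')$ if and only if $w'\in w+\Z e$. Thus $\Pi=W/\Z e$, and $L(w)$ is degenerate if and only if $w_f\in\Z e_f$.

\section{The moduli space interpretation}\label{sec:moduli}

\subsection{Commensurability classes}

\begin{theorem}\label{thm:comm}
Two parabolic $\Q$-lattices $L(w)$ and $L(w')$ are commensurable if and only if $w'\in P^+(\Q)\,w$. The map $L(w)\mapsto[w]$ identifies the set of commensurability classes of parabolic $\Q$-lattices with $\CQ^o$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:dict}(ii) and \ref{lem:par}, commensurability means that $\Q w+\Q e=\Q w'+\Q e$. By Lemma~\ref{lem:plane}(i) this says that $w'=aw+be$ with $a\in\Q^\times$, $b\in\Q$, and $a>0$ since $z,z'\in\HH$. Finally, every $w\in\A^2$ with $z\notin\R$ has a nonzero integer multiple in $W$.
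\end{proof}

\subsection{Triangular elliptic curves}

Call $\chi\in\hat E$ a \emph{marking} of $(E;\xi,\eta)$ if $\langle\chi,\xi\rangle=0$ and $\langle\chi,\eta\rangle=1$. A marking is a nonzero character. By Lemmas \ref{lem:dict}(iii) and \ref{lem:par}, for any $\Q$-lattice $L$ and $\lambda\in\C^\times$,
\begin{equation}\label{eq:key}
\lambda L\text{ is parabolic}\iff(e_f;\bar\lambda)\in M(L)\iff\chi_{\bar\lambda}\text{ is a marking of }E(L).
\end{equation}
For $L=L(w)$, the middle condition asks for integers $c,d$ with $cw+de=(e_f;\bar\lambda)$, that is,
\begin{equation}\label{eq:lin}
c\,w_f=(1-d)\,e_f,\qquad \bar\lambda=cz+d .
\end{equation}

\begin{theorem}\label{thm:tri}
\begin{enumerate}
\item[(i)] If $L\in\Pi$ is not degenerate, then $\lambda L$ is parabolic only for $\lambda=1$. Hence $L$ is the only point of its fiber under $\theta$.
\item[(ii)] The fiber of $\theta$ through a degenerate $L(0,0;z)$ is its orbit under the free action of $\Z$ given by $z\mapsto z/(cz+1)$, $c\in\Z$.
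\item[(iii)] A triple with $\xi\ne0$ lies in the range of $\theta$ if and only if it is triangular. The map $\theta$ is a bijection from $\{L(u,v;z)\mid u\ne0\}$ onto the set of isomorphism classes of triangular elliptic curves.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A solution of \eqref{eq:lin} with $c\neq0$ would give $w_f\in\Q e_f\cap\hZ^2=\Z e_f$, which is the degenerate case. So $c=0$, $d=1$ and $\lambda=1$.

(ii) For $w_f=0$ the solutions are $d=1$, $\bar\lambda=cz+1$, with $c\in\Z$ arbitrary. Dividing the archimedean components of the basis $w$, $cw+e$ of $M(L)$ by $cz+1$ gives the basis $(0,0;z/(cz+1))$, $e$ of $M(\lambda L)$. A degenerate $\Q$-lattice determines $z$, since $\Pi=W/\Z e$. In the coordinate $1/z$ the action is the translation by $c$, so it is free.

(iii) A triangular curve has a marking, since $1\in\langle\xi^\perp,\eta\rangle$. It is therefore in the range of $\theta$, by \eqref{eq:key}. Conversely, for $L(u,v;z)$ the character $cw+de$ takes the value $cu$ on $\xi$ and the value $cv+d$ on $\eta$. Hence $\xi\ne0$ if and only if $u\ne0$. In that case $\xi^\perp=\Z e$ and $\langle\xi^\perp,\eta\rangle=\Z$. Injectivity follows from (i).
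\end{proof}

\subsection{Isogenies}

By Theorem~\ref{thm:tri}, each triangular elliptic curve is isomorphic to $E(L)$ for a unique $L\in\Pi$.

\begin{theorem}\label{thm:iso}
Let $L,L'\in\Pi$ be such that $E(L)$ and $E(L')$ are triangular.
\begin{enumerate}
\item[(i)] There is an isogeny $E(L)\to E(L')$ if and only if $M(L')\subset M(L)$. It is then unique, and induced by the identity of $\C$.
\item[(ii)] $L$ and $L'$ are commensurable if and only if $E(L)$ and $E(L')$ admit isogenies to a common triangular elliptic curve.
\item[(iii)] The set of triangular elliptic curves, modulo the equivalence relation generated by isogenies, is canonically identified with $\CQ^t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:dict}(i), multiplication by $\lambda$ is an isogeny $E(L)\to E(L')$ exactly when $M(L')\subset M(\lambda L)$. This inclusion gives $e\in M(\lambda L)$, so $\lambda L$ is parabolic and $\lambda=1$ by Theorem~\ref{thm:tri}(i).

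(ii) By (i), an isogeny preserves the rational span of $M$, hence the commensurability class. Conversely, let $L=L(w)$ and $L'=L(w')$ be commensurable. Choose an integer $n>0$ with $nw'\in\Z w+\Z e$ and put $L''=L(nw')$. Then $M(L'')\subset M(L)\cap M(L')$, and $E(L'')$ is triangular because $nu'\neq0$.

(iii) Combine (ii) with Theorems \ref{thm:comm} and \ref{thm:tri}(iii).
\end{proof}

\subsection{The complex structure and the action of $P(\hZ)$}

\begin{proposition}\label{prop:hol}
\begin{enumerate}
\item[(i)] The class $\theta(L(u,v;z))$ is represented by
\[
E=\C/(\Z+z\Z),\qquad \xi(t)=ut,\qquad\eta(t)=vt-tz\qquad(t\in\Q/\Z).
\]
Thus $\theta$ is holomorphic for the complex structure defined by $X+iY$ and the usual one on the moduli of elliptic curves.
\item[(ii)] The right action of $\mat ab01\in P(\hZ)$ on $\Pi$ sends $(E;\xi,\eta)$ to $(E;a\xi,\eta+b\xi)$. In particular, passing to $\Gamma_\Q=\CQ/\hZ^\times$ amounts to taking $\xi$ up to a unit of $\hZ$.
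\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $\alpha=\mat yx01$, the columns of $y\alpha^{-1}$ are the complex numbers $1$ and $-z$. So the displayed triple is $E(yL(w))$. Its period is $z$, which is the holomorphic coordinate of Lemma~\ref{lem:plane}(ii).

(ii) Replacing $\rho$ by $\rho g$ replaces $\phi$ by $\phi\circ g$.
\end{proof}

\subsection{Boundary cases}

A \emph{marked curve} is a triple together with a marking $\chi$. Isogenies and isomorphisms of marked curves are required to satisfy $\chi'\circ f=\chi$. A triangular curve has exactly one marking, by \eqref{eq:key} and Theorem~\ref{thm:tri}(i). The marked curves with $\xi=0$ are the degenerate triangular structures of \cite[Sect.~6.8]{CC}. The next statement treats both cases together.

\begin{proposition}
The map $L\mapsto(E(L),\chi_1)$, where $\chi_1=-\im$, is a bijection from $\Pi$ onto the set of isomorphism classes of marked curves. It identifies $\CQ^o$ with the set of marked curves modulo the equivalence relation generated by isogenies.
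\end{proposition}

\begin{proof}
One has $\chi_{\bar\lambda}(\zeta)=\chi_1(\lambda\zeta)$. Together with \eqref{eq:key}, this shows that a marked curve $(E(L),\chi_{\bar\lambda})$ is isomorphic to the image of $\lambda L\in\Pi$. It also shows that multiplication by $\lambda$ respects the markings $\chi_1$ only if $\lambda=1$. So the map is bijective, and isogenies of marked curves are the inclusions $M(L')\subset M(L)$. These generate commensurability by the proof of Theorem~\ref{thm:iso}(ii), and Theorem~\ref{thm:comm} concludes.
\end{proof}

Finally, the inclusion of $\overline{P(\A)}$ in the set $M_2(\A)^\bullet$ of adelic matrices with nonzero archimedean part induces a map
\[
\bar\theta:\CQ\longrightarrow\GL_2(\Q)\backslash M_2(\A)^\bullet/\C^\times
\]
to the space underlying the $\GL(2)$-system. Here $\lambda=a+ib$ acts through $\mat ab{-b}a$, which multiplies the archimedean component of each row by $\bar\lambda$. Equation \eqref{eq:lin}, solved over $\Q$, gives the fibers of $\bar\theta$, including those over the boundary $z\in\R$.

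\begin{proposition}
If $w_f\notin\Q e_f$, then $[w]$ is the only point of its fiber under $\bar\theta$. The remaining points of $\CQ$ have the form $[(0,0;z)]$ with $z\in\C$, and the fiber through such a point consists of the $[(0,0;z/(cz+1))]$ with $c\in\Q$, $cz+1\ne0$.
\end{proposition}

\begin{proof}
Let $\bar\theta[w']=\bar\theta[w]$. Since $\GL_2(\Q)$ preserves the rational span of the rows, $\Q w'+\Q e$ is obtained from $\Q w+\Q e$ by dividing the archimedean components by some $\bar\lambda\in\C^\times$. Hence $(e_f;\bar\lambda)\in\Q w+\Q e$, which is \eqref{eq:lin} with $c,d\in\Q$.

If $w_f\notin\Q e_f$, then $c=0$, $d=1$ and $\lambda=1$, so $[w']=[w]$ by Lemma~\ref{lem:plane}(i). Otherwise we may assume $w_f=0$. Then $d=1$, $\bar\lambda=cz+1$, and $\Q w'+\Q e$ is spanned by $(0,0;z/(cz+1))$ and $e$. Each $c$ with $cz+1\neq0$ occurs, as one sees by using the matrix $\mat10c1\in\GL_2(\Q)$.
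\end{proof}

\end{document}
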